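# Freezing of Interacting Spins in an Ohmic Sea: Stability and the Universal Jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ tunnelling spins with arbitrary Ising couplings in a correlated Ohmic bath at $T=0$. Any two ground states are at distance at least 1 in the metric set by the dissipation matrix $\alpha$. When all distances exceed 1, the set of ground states is stable, at any tunnelling strength and without symmetry or ferromagnetism. Hence the frozen phase can end in only two ways: a distance reaches exactly 1, or an unfrozen state coexists with the frozen ones. With two ground states this gives the universal jump $\sum_{ij}\alpha_{ij}m_im_j=1$. For a pair of spins the jump is universal at every mutual bias if $\alpha_{11}+\alpha_{22}+2|\alpha_{12}|<2$.

---

In this paper we ask when interacting spins, coupled to a sea of oscillators, freeze at zero temperature. Dubé and Stamp [1] treated two spins in a dilute-blip approximation. They found that the pair freezes once the bath-mediated mutual bias exceeds the temperature and the tunnelling amplitudes, with a crossover in place of the spin-boson transition. Later work identified a regime in which the spins tunnel as a locked pair [2], and renormalisation group studies found a Kosterlitz–Thouless transition [3,4]. For a common bath its position and order have been disputed. Estimates of the critical coupling range from 0.125 to 0.5 (see [4,5] and the survey in [6]), and a first-order transition was inferred in [6] at strong antiferromagnetic coupling.

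Much more is known for one spin, or for the related ferromagnetic $1/r^2$ chain. Thouless [7] and scaling theory [8] predicted a jump in the magnetisation. For ferromagnets the bound $\alpha m^2\ge1$ was proved in [9], and the threshold $\alpha=1$ in [10,11]; see [12] for the quantum model. Bhattacharya [13] has recently proved the equality $\alpha m^2=1$ at the transition, for Ising ferromagnets and for a single spin. These proofs rest on ferromagnetism. Several spins can be frustrated and can have competing ground states, so that a universal jump need not occur at all. We show that coexistence with further ground states is the only way in which it can fail.

We take $\hbar=1$ and

$$H=-\frac12\sum_{j=1}^N\Delta_j\tau_j^x+E(\tau^z)+\sum_k\omega_k\Big(a_k^\dagger+\tfrac12c_k\cdot\tau^z\Big)\Big(a_k+\tfrac12c_k\cdot\tau^z\Big),\tag1$$

with $\Delta_j>0$, $c_k\in\mathbb R^N$, and $E$ any real function on $\{\pm1\}^N$. Since the square is completed, $E$ includes the static bath-mediated coupling. For the pair of [1], $E=-\frac12\bar\epsilon\,\tau_1^z\tau_2^z$, where $\bar\epsilon$ is the total mutual bias. The spectral functions are

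$$J_{ij}(\omega)=\pi\sum_k\omega_k^2c_{ki}c_{kj}\,\delta(\omega-\omega_k)=2\pi\omega\,\alpha_{ij}(\omega).$$

In the continuum limit we assume that the positive semidefinite matrix $\alpha(\omega)$ is $O(e^{-\omega/\Omega})$ and tends to a matrix $\alpha$ as $\omega\to0$. This allows retardation, and superohmic baths have $\alpha=0$. We write $\lambda=(\Delta_j,E,\alpha(\cdot))$, and measure changes of the bath by $\sup_\omega e^{\omega/\Omega}|\delta\alpha(\omega)|$.

Integrating out the bath gives a probability measure $\langle\cdot\rangle_\beta$ on $\beta$-periodic paths $\sigma(t)\in\{\pm1\}^N$. Each flip of spin $j$ has weight $\frac12\Delta_j\,dt$, and the path has the further weight $\exp[-\int_0^\beta E\,dt-S(\sigma)]$, where

$$S(\sigma)=\frac12\int_0^\beta\!dt\int_{\mathbb R}\!dt'\,[\sigma(t)-\sigma(t')]\cdot K(t-t')[\sigma(t)-\sigma(t')],\qquad K(t)=\frac14\int_0^\infty\!\omega\,\alpha(\omega)e^{-\omega|t|}d\omega.\tag2$$

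These weights also define the conditional law $\gamma_B$ of a path on $\mathbb R$ in a bounded interval $B$, given the path outside. A *Gibbs measure* is one with these conditional laws. A *ground state* is a Gibbs measure which is ergodic under the shifts $b\mathbb Z$ for some $b>0$. Its magnetisation $m\in[-1,1]^N$ is the time average of $\sigma$.

Cut time into *cells* of length $b$, and describe each cell by its initial configuration and one bridge for each pair of end configurations. This gives a lattice system with a bounded, absolutely summable interaction. Two standard facts therefore apply [14].

* **(G1)** Gibbs measures invariant under $b\mathbb Z$ exist and are mixtures of ergodic ones. They include the limit points of $\langle\cdot\rangle_\beta$ as $\beta\to\infty$.
* **(G2)** Let $F$ be a bounded function of the path in one cell, with translates $F_n$. Then $\lim_\beta(b/\beta)\log\langle e^{t\sum F_n}\rangle_\beta$ exists. Its right derivative at $t=0$ is the maximum of $\mu(F)$ over these ergodic measures $\mu$.

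Our results are stated in terms of

$$D(m,m')=\tfrac14(m-m')\cdot\alpha(m-m'),\qquad \alpha_{\max}=\max_{\sigma\in\{\pm1\}^N}\sigma\cdot\alpha\sigma .$$

The first is the analogue of the bound of [9], with no sign condition on the couplings.

**Theorem 1.** *Distinct ground states have $D(m,m')\ge1$. In particular there are finitely many.*

The main result is that strict inequality implies stability.

**Theorem 2.** *Suppose the ground states at $\lambda_0$ have magnetisations $m^1,\dots,m^\kappa$, with $D(m^i,m^j)>1$ for $i\ne j$. For every small $\eta>0$, the following hold for all $\lambda$ near enough to $\lambda_0$.*

* *Each ground state has magnetisation within $\eta$ of some $m^i$, and there is at most one for each $i$.*
* *If the $m^i$ are affinely independent, adding a suitable term $-h\cdot\sigma$ to $E$, with $|h|\le\eta$, gives exactly $\kappa$ ground states.*

Now restrict to parameters with $E(-\sigma)=E(\sigma)$. The *frozen phase* $\mathcal L$ is the set on which some ground state has $m\neq0$. By Theorem 1, the ground state is unique outside $\mathcal L$.

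**Theorem 3.** *The set $\mathcal L$ is closed, and $\alpha_{\max}\ge1$ on it. At every boundary point of $\mathcal L$, either*

*(a) two ground states have $D=1$ exactly, or*

*(b) a ground state with $m=0$ coexists with the frozen ones.*

*If the boundary point has only two ground states, their magnetisations $\pm m$ satisfy*

$$\sum_{ij}\alpha_{ij}m_im_j=1.\tag3$$

*This is always the case if $\alpha_{\max}<2$, or if $\alpha$ has rank one and $\alpha_{\max}<4$.*

**Theorem 4.** *Let $E$ be even with exactly two minimisers $\pm\sigma^*$, and put $\alpha^*=\sigma^*\cdot\alpha\sigma^*$. For small enough $\Delta_j$, locally uniformly in $E$ and the bath:*

* *if $\alpha^*<1$, the ground state is unique;*
* *if $\alpha^*>1$, there are exactly two, and $m\to\pm\sigma^*$ as all $\Delta_j\to0$;*
* *if $\alpha^*<4$, there are at most two, so (3) holds on the boundary of $\mathcal L$.*

For two spins, $\alpha_{\max}=\alpha_{11}+\alpha_{22}+2|\alpha_{12}|$ and $\alpha^*=\alpha_{11}+\alpha_{22}+2\,\mathrm{sgn}(\bar\epsilon)\,\alpha_{12}$.

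We turn to the derivations. Below, $A$ denotes constants that depend only on $N$ and $\lambda_0$. We use $|K(t)|\le A(1+|t|)^{-2}$ and $|\dot K(t)|\le A(1+|t|)^{-3}$. A unit interval has bounded interaction with its complement. So, given the path outside $[t-\frac12,t+\frac12]$, each value of $\sigma(t)$ has probability at least some $c_0>0$.

Take two independent paths $\sigma,\sigma'$, and put $d=\sigma-\sigma'$. If $d=0$ at both ends of an interval $\Lambda$, we may exchange the paths on $\Lambda$. This preserves the flip weights and multiplies the joint weight by

$$\exp\Big[-2\int_\Lambda dt\int_{\Lambda^c}dt'\;d(t)\cdot K(t-t')\,d(t')\Big].\tag4$$

**Proof of Theorem 1.** The argument is of the energy–entropy type [7,15]. Let $\mu\ne\mu'$ be ergodic for the same $b$, which we use as the unit of time here. Draw $\sigma,\sigma'$ from them. Let $\Lambda=[x,y]$, with integers $x\in[0,L]$ and $y\in[2L,3L]$.

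The means $d^\pm_\omega=\omega\int_0^\infty e^{-\omega t}d(x\pm t)\,dt$ tend almost surely to $m-m'$ as $\omega\to0$. By (2), the part $t'<x$ of the double integral in (4) is

$$\frac14\int_{1/L}^1\frac{d\omega}{\omega}\,d^-_\omega\cdot\alpha(\omega)\,d^+_\omega+O(1)=[D+o(1)]\log L .$$

The same holds for $t'>y$. By stationarity, the factor (4) is $L^{-4D+o(1)}$ in probability, uniformly in $x,y$.

Choose a bounded local function $f$ with $\mu(f)=1$ and $\mu'(f)=-1$. For any path, let $\hat x$ be the first maximiser of $k\mapsto\sum_{0\le n<k}f_n$ on $[0,3L/2]$. Let $\hat y$ be the first minimiser on $[3L/2,3L]$. Let $\mathcal A_\Lambda$ be the event $|\hat x-x|,|\hat y-y|\le R$, and define $\mathcal A'_\Lambda$ likewise with $-f$.

Apply the ergodic theorem to the one-sided sums starting at $x$ and at $y$. It gives an $R$, independent of $L$, such that the exchanged pair lies in $\mathcal A_\Lambda\times\mathcal A'_\Lambda$ except with probability $c_0^2/4$. Also, $d$ vanishes at both ends with probability at least $c_0^2$. Hence

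$$\mu(\mathcal A_\Lambda)\,\mu'(\mathcal A'_\Lambda)\ge L^{-4D-o(1)}.$$

Let $x,y$ run over a grid of spacing $2R+1$. The $\mathcal A_\Lambda$ are then disjoint, and so are the $\mathcal A'_\Lambda$. By Cauchy–Schwarz,

$$1\ge\sum_\Lambda[\mu(\mathcal A_\Lambda)\mu'(\mathcal A_\Lambda')]^{1/2}\ge L^{2-2D-o(1)},$$

so $D\ge1$.

Any real translate of $\mu$ has the same magnetisation, and so equals $\mu$. Thus $\mu$ is invariant and ergodic under all real shifts. Its ergodic components for any other $b$ are also invariant under real shifts, so they equal $\mu$. The set of ground states therefore does not depend on $b$. ∎

For Theorem 2 we need a measure of how costly an event is. Let $F\ge0$ be a bounded function of the path on an interval of length $\ell$, with $\beta/\ell$ even. Tile the circle with copies of $F$, reversing time in every second copy, and set

$$\|F\|_\beta=\Big\langle\prod_{\rm copies}F\Big\rangle_\beta^{\ell/\beta}.$$

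All lengths will be rational multiples of $b$. We write $\|F\|=\limsup\|F\|_\beta$ along $\beta=n!\,b$, and identify events with their indicators. The next lemma combines the chessboard estimate with Gaussian domination, as in [16].

**Lemma 1.** *Let $F_1,\dots,F_p$ be as above, on intervals with disjoint interiors. Let $g(t)\in\mathbb R^N$ be a periodic step function, constant on each of these intervals. Let $S_*$ be the part of (2) that comes from frequencies $\omega\le\omega_*$. Then*

$$\Big\langle e^{S_*(\sigma)-S_*(\sigma-g)}\prod_aF_a\Big\rangle_\beta\le\prod_a\|F_a\|_\beta .\tag5$$

*Moreover $\|\cdot\|_\beta$ is monotone and subadditive.*

**Proof.** First take finitely many oscillators, and put $Z=\mathrm{Tr}\,e^{-\beta H}$. Expand $e^{-\ell H}$ in spin paths and weight each path by $F$. This defines an operator $T(F)$, linear in $F$, whose adjoint corresponds to time reversal. Its Schatten norm of order $\beta/\ell$ is therefore $Z^{\ell/\beta}\|F\|_\beta$. This gives subadditivity, and monotonicity is clear.

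Replacing $\tau^z$ by $\tau^z-g$ in the coupling to the modes $\omega_k\le\omega_*$ amounts to conjugation by a unitary displacement. So $Z$ times the left side of (5) is the trace of a product of unitary conjugates of the $T(F_a)$ and, in the gaps, of operators $e^{-\ell'H}$. Hölder's inequality for Schatten norms gives (5). At fixed $\beta$, the periodised kernel is a uniform limit of kernels of finite baths, so the conclusions pass to the continuum. ∎

We use three consequences. First, by (5) with $g=0$, an intersection of events on disjoint subintervals has norm at most the product of their norms.

Second, for $n$ disjoint translates of an event $F$, expanding the product gives

$$\langle e^{t\sum F_a}\rangle_\beta\le[1+(e^t-1)\|F\|_\beta]^n\qquad(t\ge0).\tag6$$

By (G2), it follows that $\mu(F)\le\|F\|$ for every ground state $\mu$. Norms were used in this way in [17].

Third, for an event $F$ of length $\ell$,

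$$\|F\|_{\lambda'}\le e^{\zeta\ell}\,\|F\|_\lambda^{1/2},\qquad\text{with }\zeta\to0\text{ as }\lambda'\to\lambda.\tag7$$

To see this, apply Cauchy–Schwarz with the density of one path measure relative to the other. Its second moment is a ratio of partition functions, one of them with amplitudes $\Delta_j'^2/\Delta_j$. It is at most $e^{2\zeta\beta}$, because $\beta^{-1}\log Z$ is Lipschitz in the parameters, uniformly in $\beta$.

Now fix $\varepsilon>0$. Relative to a vector $m$, call a cell *off* if the average of $\sigma$ over it differs from $m$ by more than $\varepsilon$. A *window* $W$ is an interval made of cells, and $U(W)$ is its fraction of off cells. It is *clean* if $U(W)\le\varepsilon$, and *dirty* otherwise.

Choose $b\ge1$ so large that, in each ground state at $\lambda_0$, a cell is off relative to that state's magnetisation with probability at most $\varepsilon/4$. Constants $C,c$ may depend on $\varepsilon$ and $b$, but not on the length of the windows.

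Fix one of these ground states $\mu$. For $s=s_k=2^kb$ put

$$p(s)=\mu\big[\big(U([0,s])-U([10s,11s])\big)^2\big].$$

Let $\rho$ be the spectral measure of the stationary sequence of off-indicators. Then $p(s_k)\le A\int\rho(d\theta)\min(2^k|\theta|,1/2^k|\theta|)^2$, and so

$$\sum_kp(s_k)<\infty.\tag8$$

The key step is that a dirty window between nearly clean flanks can be moved into $\mu$ at a cost independent of its size. We use Edwards–Sokal bonds and two-replica cluster swapping [18], with cut points in the spirit of [9].

**Lemma 2.** *There is $\varepsilon_*>0$ such that the following holds for $\varepsilon\le\varepsilon_*$ and all large $s=s_k$. Let $B$ be a window of length at most $10s$. Call its first and last $s/2$ the flanks, and let $W$ be a window of length $s$ between them. For every path outside $B$,*

$$\gamma_B\big(U\le2\varepsilon\text{ on both flanks},\ W\text{ dirty}\big)\le Cp(s).\tag9$$

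*The same bound holds for the conditional law under $\langle\cdot\rangle_\beta$ if $\beta\ge20s$.*

**Proof.** The last claim follows from (9), since the interaction of $B$ with its periodic images is bounded.

Draw $\sigma$ from $\gamma_B$ and, independently, $\sigma'$ from $\mu$. For cells $r<r'$, at least one of them in $B$, put $w_{rr'}=\int_r\int_{r'}d\cdot Kd$. This pair of cells contributes $e^{w_{rr'}}$ to the joint weight, times a factor unaffected by exchanges. Exchanging just one of the two cells reverses the sign of $w_{rr'}$.

Given the paths, independently declare each bond $rr'$ *closed* with probability $e^{-|w|-w}\ge e^{-2|w|}$. A closed bond then has weight $e^{-|w|}$, which no exchange alters.

Let $n$ be the number of cells in a flank, and call a bond *short* if $r'-r\le n/4$. The other bonds have $\sum|w|\le A$, so they are all closed with probability at least $c$. A cell boundary $x$ in the middle half of a flank is a *cut* if $d(x)=0$ and every short bond over $x$ is closed. All such bonds lie within that flank.

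Let $\mathcal O$ be the event that all long bonds are closed and each flank has a cut. On $\mathcal O$, exchange the paths between the leftmost cuts of the two flanks. This preserves the bonds, the cuts and the weight. It is thus a measure-preserving involution of $\mathcal O$.

Fix $\sigma$ in the event (9). For large $s$, with probability at least $\frac12$, the path $\sigma'$ has three properties:

* it is clean on both flanks;
* it has $U(W+10s)\le\varepsilon/2$;
* it agrees with $\sigma$ at no fewer than $c_0n/4$ cell boundaries in the middle half of each flank.

The first two follow from the ergodic theorem. The third holds because the agreements dominate independent trials with success probability $c_0$. We show that $\mathcal O$ then has conditional probability at least $c$.

Work in one flank. Let $\delta_r$ be the modulus of the average of $d$ over cell $r$, set to zero outside the flank. Then $\sum\delta_r\le A\varepsilon n$. By the Hardy–Littlewood maximal inequality, for all but $A\sqrt\varepsilon\,n$ boundaries $x$, every one-sided average of $\delta$ starting at $x$ is at most $\sqrt\varepsilon$. For small $\varepsilon_*$, a set $X$ of at least $c_0n/8$ agreement points has this property.

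For $q=r'-r\ge2$, the bounds on $K$ and $\dot K$ give

$$|w_{rr'}|\le Aq^{-2}(\delta_r\delta_{r'}+1/q),$$

while $|w_{rr'}|\le C$ for $q=1$. For $x\in X$, the short bonds over $x$ with lengths in $[R,2R)$ therefore have $\sum|w|\le A\varepsilon+C/R$. Sum over dyadic $R$. For small $\varepsilon_*$, the short bonds over $x$ of length at least $q$ have

$$\sum2|w|\le C+\tfrac12\log(n/q).$$

Put $Y=\sum_{x\in X}1\{x\text{ is a cut}\}/\Pr(x\text{ is a cut})$. Its mean is $|X|$. A bond over both $x$ and $x'$ has length at least $1+|x-x'|$, counted in cells. Hence

$$\mathbb E\,Y^2\le C\sum_{x,x'}\Big(\frac{n}{1+|x-x'|}\Big)^{1/2}\le Cn^2 .$$

So the flank has a cut with probability at least $c$. The two flanks and the long bonds are independent given the paths, which proves the claim about $\mathcal O$.

After the exchange, the second path is dirty on $W$ and unchanged on $W+10s$. Therefore $c$ times the left side of (9) is at most

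$$\mu\big(U(W)>\varepsilon,\ U(W+10s)\le\varepsilon/2\big)\le4p(s)/\varepsilon^2 .\qquad∎$$

Stability could still be spoiled by a state that imitates the ground states up to a very large scale and only then departs from them. The next lemma excludes this, using the summability (8).

**Lemma 3.** *Let $\varepsilon\le\varepsilon_*$. Let $\mathcal B_n$ be the event that a window of length $s_n$ is dirty relative to every ground state at $\lambda_0$. Then $\|\mathcal B_n\|\to0$ as $n\to\infty$.*

**Proof.** Fix one ground state, and tile the circle with windows of length $s=s_k$. A *change* at level $k$ is a boundary between a clean and a dirty window. Call it *paired* if another change lies within $4s$. We claim that the event that a given boundary is a paired change, which concerns an interval of length $10s$, has norm at most $Cp(s)$.

Two consecutive changes enclose either a dirty run or a clean run. There are boundedly many patterns, so we may treat each separately.

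For a dirty run, take as flanks the outer halves of its clean neighbours. Then (9) applies to each copy of the event in turn, and the norm is at most $Cp(s)$.

For a clean run, each end contains a *wall*: a dirty window next to a half-window with $U\le2\varepsilon$. The two walls have disjoint interiors. When the circle is tiled with reflected walls, consecutive copies pair off into events of the form (9). So a wall has norm at most $[Cp(s)]^{1/2}$, and two walls have norm at most $Cp(s)$. This proves the claim.

Let $f_k$ be the fraction of clean windows at level $k$. Let $h_k$ and $h_k'$ be the numbers of changes and of paired changes, divided by $\beta/s_k$. For every path,

$$f_{k+1}\ge f_k-h_k,\qquad h_k\le h'_k+\tfrac12h_{k+1}.\tag{10}$$

The first inequality holds because a clean half of a dirty window has a dirty partner. For the second, consider an unpaired change and the level-$(k+1)$ window containing it. Of that window's two neighbours, one is clean and the other dirty. So there is a level-$(k+1)$ change within $2s_k$. Unpaired changes are more than $4s_k$ apart, so they give distinct such changes.

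Let $\nu$ be the thermal measure conditioned on $\mathcal B_n$ holding in every level-$n$ window. The conditioning event has probability $e^{-Q\beta/s_n}$, where $Q=-\log\|\mathcal B_n\|_\beta$. Under $\nu$ we have $f_n=h_n=0$, so (10) gives

$$f_{k_0}\le2\sum_{k_0\le k<n}h_k'.$$

Let $\phi$ be the fraction of level-$k_0$ windows in which $\mathcal B_{k_0}$ holds. Summing over the ground states $i=1,\dots,\kappa$,

$$1-\phi\le2\sum_i\sum_{k_0\le k<n}h_k'^{(i)}.\tag{11}$$

By Jensen's inequality, $\nu(G)\le\log\langle e^G\rangle_\beta+Q\beta/s_n$ for bounded $G$. Split the level-$k$ boundaries into ten classes with disjoint intervals, and apply (6) to each. For any $\theta>0$ this gives

$$\theta\,\nu(h_k'^{(i)})\le Ce^\theta p_i(s_k)+10\,Q\,s_k/s_n .$$

By Markov's inequality, every ground state gives $\mathcal B_{k_0}$ probability at most $\frac14$. So (G2) provides a $t>0$, depending on $k_0$, such that for large $\beta$

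$$\nu(\phi)\le\tfrac13+\frac{Q\,s_{k_0}}{t\,s_n}.$$

Inserting both bounds in (11),

$$\frac23\le\frac{2Ce^\theta}{\theta}\sum_i\sum_{k\ge k_0}p_i(s_k)+Q\Big(\frac{20\kappa}\theta+\frac{s_{k_0}}{t\,s_n}\Big).$$

Given $\theta$, use (8) to choose $k_0$ so that the first term on the right is at most $\frac13$. For all large $n$, and then large $\beta$, we get $Q\ge\theta/(60\kappa+3)$. Since $\theta$ is arbitrary, the lemma follows. ∎

So far we have not used $D>1$. It enters through the following finite-size criterion. We adapt the multiscale scheme of [11], with Lemma 1 in place of independence and ferromagnetism. A Gaussian wall estimate and a finite-size criterion play corresponding roles in [13].

**Lemma 4.** *Let $m^1,\dots,m^\kappa\in[-1,1]^N$ have pairwise $D>1$ for a given bath. For every small $\varepsilon$ there are $z_*>0$, $\ell_*$ and a neighbourhood of that bath in which the following holds, for all $\Delta_j$, $E$ and $b\ge1$. Suppose that, for some multiple $\ell_0\ge\ell_*$ of $b$, the event that a window of length $2\ell_0$ is dirty relative to every $m^i$ has norm at most $z_*$. Then every ground state has $|m-m^i|\le A\varepsilon$ for some $i$.*

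**Proof.** Here $A$ depends only on $N$, the bath and the $m^i$. Choose $\gamma_0>1$, $\ell_*$ and the neighbourhood so that $\frac14v\cdot\alpha(\omega)v\ge\gamma_0$ for all $\omega\le1/\ell_*$ and all differences $v=m^i-m^{i'}$, $i\neq i'$. Fix $a>0$ with $\gamma_0(1-a)>1$. Set

$$M_j=2^jM_0,\qquad\ell_{j+1}=M_j\ell_j,\qquad\varepsilon_0=\varepsilon,\qquad\varepsilon_{j+1}=\varepsilon_j+M_j^{-a},$$

with the integer $M_0$ so large that all $\varepsilon_j\le2\varepsilon$.

A window of length $2\ell_j$ is *good with label $i$* if $U\le\varepsilon_j$ relative to $m^i$. It is *bad* if it has no label. Let $z_j$ be the norm of the bad event. For small $\varepsilon$, each cell is off relative to all but at most one $m^i$. So good windows which overlap by half have the same label.

Drop the index $j$, and put $R=M^{1-a}$. Cover $[0,2M\ell]$ by the windows $W_r=[r\ell,(r+2)\ell]$. The event that two of them with disjoint interiors are bad has norm at most $2M^2z^2$.

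Otherwise the bad windows lie among some $W_r,W_{r+1}$. The windows before these share a label $i$, and those after them share a label $i'$. The large window is then good at the next level if there is no bad window, or $i=i'$, or $r\notin[R,2M-R]$. This is seen by tiling it with the even-numbered windows. There remain the events $\mathcal W(r,i,i')$ in which $W_r$ is bad, $i\ne i'$ and $R\le r\le2M-R$.

Tile the circle with reflected copies of $\mathcal W$. Let $g=m^i$ before $r\ell$ and $g=m^{i'}$ after it, extended by the same reflections. Take $\omega_*=1/\ell$, with corresponding kernel $K_*$. Since $S_*$ is quadratic,

$$S_*(\sigma)-S_*(\sigma-g)=S_*(g)+2\int_0^\beta(\sigma-g)\cdot\varphi\,dt,\qquad\varphi(t)=\int K_*(t-t')[g(t)-g(t')]\,dt'.$$

The integrand of $S_*(g)$ is nonnegative. Keeping only pairs of times within $R\ell$ of a jump, each copy contributes at least

$$\gamma_0\int_0^{1/\ell}\frac{d\omega}\omega\,(1-e^{-\omega R\ell})^2\ge\gamma_0\log R-A .$$

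At distance $u$ from the nearest jump, $|\varphi|\le A/(\ell+u)$ and $|\dot\varphi|\le A/(\ell+u)^2$. Replacing $\varphi$ by a constant on each cell thus costs at most $A$ per copy. On a good window, the cell averages of $\sigma-g$ have mean modulus at most $A\varepsilon$. The linear term is therefore at most $A\varepsilon\log M+A$ in modulus per copy.

Now apply (5) to the copies of the bad window $W_r$. This gives

$$\|\mathcal W\|\le AM^{-\gamma}z,\qquad\gamma=\gamma_0(1-a)-A\varepsilon,$$

and $\gamma>1$ for small $\varepsilon$. Summing over $r,i,i'$,

$$z_{j+1}\le\big(AM_j^{1-\gamma}+2M_j^2z_j\big)\,z_j .$$

Take $M_0$ large and $z_*=M_0^{-3}$. By induction the bracket is at most $\frac18$, and $z_j\le M_j^{-3}\to0$.

Suppose that in some ground state a cell is off with probability greater than $2\varepsilon$, relative to each $m^i$. By the ergodic theorem, long windows are then bad with probability tending to 1. This contradicts $\mu(F)\le\|F\|$. So for some $i$ that probability is at most $2\varepsilon$, and $|m-m^i|\le A\varepsilon$. ∎

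**Proof of Theorem 2.** Take $\varepsilon$ small. By Lemma 3, there is an $n$ with $s_n\ge2\ell_*$ and $\|\mathcal B_n\|\le z_*^2/4$ at $\lambda_0$. By (7), the same event has norm at most $z_*$ near $\lambda_0$. Lemma 4 places every magnetisation near some $m^i$. Two ground states near the same $m^i$ would violate Theorem 1.

For the second part, let $\psi(\lambda,h)=\lim\beta^{-1}\log Z$ in the presence of $h$, with the free bath divided out. It is continuous, and convex in $h$. By (G2), its subdifferential in $h$ is the convex hull of the ground-state magnetisations.

Let $\bar m$ be the barycentre of the $m^i$, and let $V$ be the span of the $m^i-\bar m$. For $h\in V$,

$$\psi(\lambda_0,h)-\psi(\lambda_0,0)-h\cdot\bar m\ge\max_ih\cdot(m^i-\bar m)\ge c|h|.$$

So for $\lambda$ near $\lambda_0$, the function $\psi-h\cdot\bar m$ has an interior minimum on a small ball in $V$. There some convex combination of magnetisations has the same projection on $V$ as $\bar m$. For small $\eta$, affine independence then requires a ground state near each $m^i$. ∎

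**Proof of Theorem 3.** On $\mathcal L$ there are ground states $\pm m$, and $1\le D(m,-m)=m\cdot\alpha m\le\alpha_{\max}$. Limits of subgradients of $\psi$ are subgradients. Hence a limit of points of $\mathcal L$ has a nonzero subgradient, and lies in $\mathcal L$.

Suppose neither (a) nor (b) holds at a point of $\mathcal L$. Theorem 2, with $\eta<\min_i|m^i|$, shows that all nearby ground states have $m\ne0$. The point is therefore interior. With only two ground states, (b) is impossible and (a) is (3).

A third ground state $m'$ would give

$$2\le D(m,m')+D(-m,m')=\tfrac12(m\cdot\alpha m+m'\cdot\alpha m')\le\alpha_{\max}.$$

If $\alpha$ has rank one, $\sqrt D$ is a distance on a line. The outer two of three ground states then have $4\le D\le\alpha_{\max}$. ∎

**Proof of Theorem 4.** Take $b=1$, and let $G>0$ be the gap of $E$ above its minimum. We have $S\ge0$, and the constant path $\sigma^*$ has $S=0$. Compare with this path on an interval of length $\ell$. The event that there is a flip has norm at most $e^{\ell\sum_j\Delta_j/2}-1$. The event that the path is constant and different from $\pm\sigma^*$ has norm at most $e^{-G\ell}$.

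Both norms are made small by taking $\ell$ large and then the $\Delta_j$ small. If $\alpha^*>1$, Lemma 4 applies to $\pm\sigma^*$, and Theorem 1 and symmetry give exactly two ground states.

For any $\alpha^*$, the bound $\mu(F)\le\|F\|$ shows that all magnetisations approach the segment $[-\sigma^*,\sigma^*]$. Its length in the distance $\sqrt D$ is $\sqrt{\alpha^*}$. By Theorem 1, there is room for only one ground state if $\alpha^*<1$, and for at most two if $\alpha^*<4$. ∎

Three consequences for the pair of spins are worth recording.

(i) *Mutual bias alone does not freeze the pair.* The ground state is unique for every $\bar\epsilon$ if $\alpha_{11}+\alpha_{22}+2|\alpha_{12}|<1$. This includes every superohmic bath.

To express this in real time, let $\Pi$ project on $|\!\uparrow\uparrow\rangle$. The equilibrium correlation $\langle\Pi(t)\Pi\rangle$ is the Fourier transform of a positive measure, whose Laplace transform is the imaginary-time correlation. As $T\to0$, its time average is the atom of this measure at zero. By the ergodic theorem, that atom is the mean of $\mu(\Pi)^2$ over the ground states in the limiting mixture.

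Hence, for $\bar\epsilon>0$ and weak tunnelling, the time average of $\langle\Pi(t)\Pi\rangle/\langle\Pi\rangle$ tends to 1 if $\alpha_{11}+\alpha_{22}+2\alpha_{12}>1$. It tends to $\frac12$ if this sum is below 1. This quantity is the equilibrium counterpart of $P_{++}(t)$, which equals 1 in both cases in the approximation of [1].

(ii) *Identical spins in one bath.* Let all $\alpha_{ij}=\alpha_0$, so that $\alpha_{\max}=4\alpha_0$. There is no frozen phase for $\alpha_0<\frac14$, which excludes the estimates below this value listed in [6]. For $\bar\epsilon>0$, the critical coupling tends to $\frac14$ at weak tunnelling.

Interchanging the spins gives a state at $D=0$ from the original, so $m_1=m_2$. For $\alpha_0<1$, at any tunnelling and any mutual bias, the magnetisation on the phase boundary is therefore exactly

$$|m_1|=|m_2|=\frac1{2\sqrt{\alpha_0}} .$$

Both ground states have the same $\langle\tau_1^z\tau_2^z\rangle$, so by (G2) the energy has no kink as a function of $\bar\epsilon$. A first-order transition of the kind inferred in [6] requires $\alpha_0\ge1$.

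(iii) *Alternative (b) does occur.* In (ii), let the four functions $\alpha_{ij}(\omega)$ coincide, and take $\alpha_0>1$. Then $S$ depends only on $\sigma_1+\sigma_2$. Lemma 4 and its proof apply to this variable, with the three values $-2,0,2$, whose pairwise $D$ are $\alpha_0$, $\alpha_0$ and $4\alpha_0$. Every window without a flip is clean for one of them.

At weak tunnelling, distinct ground states thus have $D>1$ for every $\bar\epsilon$, and (a) is impossible. By Theorem 4, varying $\bar\epsilon$ from positive to negative values crosses the boundary of $\mathcal L$. There (b) must hold. So the constant 4 in Theorem 3 cannot be raised.

Finally, these results concern equilibrium, with interactions diagonal in $\tau^z$. We have not computed relaxation rates from a prepared initial state, nor established the essential singularity expected at the transition. Transverse couplings that spoil the positivity of the path weights would need a different argument.
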